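# Kerr black holes supported by ordinary matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Appell ring can keep two equal Schwarzschild black holes at rest without a strut, but it brings a naked singularity and either negative mass or a second sheet of space. We show that none of these is necessary. Any number of Kerr black holes, with prescribed masses and spin vectors and arranged in any sufficiently enlarged pattern, can be held in equilibrium by smooth matter which obeys the dominant energy condition. The space-time is exactly Kerr near each horizon, regular outside the horizons and exactly Schwarzschild at large radii. It is static if the spins vanish. We also find, to leading order, the least mass of a weak-field support. For collinear holes it equals their Newtonian binding energy. For comparison, we prove that one Appell ring can carry any number of mirror pairs of holes, but always outweighs them.

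## I. Introduction

Uncharged black holes cannot stay at rest in an otherwise empty, asymptotically flat space-time. The static case is classical [1], and the stationary axisymmetric case was settled recently [2]. It is natural to ask what has to be added, and how much of it.

Semerák, Basovník and Kotlařík [3] added an Appell ring and obtained a strut-free equilibrium of two equal Schwarzschild holes. Their ring is a naked singularity, and it spans either a layer of negative density or a passage to a second sheet. Naked singularities also appear in the balanced solutions with masses of both signs [4] and in a recent wormhole with two holes [5]. External multipoles can balance a row of holes [6], but they destroy asymptotic flatness. So does a positive cosmological constant, for which binaries were found numerically [7], and then small binaries [8] and small collinear chains [9] were proved to exist. Regular, asymptotically flat binaries with scalar hair are known numerically [10]. All these configurations are axisymmetric. Static many-body solutions without symmetry are known for elastic bodies [11], but they contain no horizons.

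Here we prove the existence of regular, asymptotically flat equilibria supported by positive energy, with no restriction on the number, spins or alignment of the holes. Choose distinct points $x_1,\dots,x_n\in\mathbb R^3$, masses $m_i>0$ and spin vectors $J_i$ with $|J_i|\le m_i^2$. With $x_{ij}=|x_i-x_j|$, the Newtonian forces and binding energy are

$$F_i=\sum_{j\ne i}\frac{m_im_j(x_j-x_i)}{x_{ij}^3},\qquad W=\sum_{i<j}\frac{m_im_j}{x_{ij}} .$$

Call a finite measure $\sigma$ with values in symmetric tensors a *balancing stress* if

$$\int\sigma_{ab}\,\partial_a\xi_b=-\sum_iF_i\cdot\xi(x_i)\quad\text{for all }\xi\in C_c^\infty(\mathbb R^3,\mathbb R^3).\tag{1}$$

Let $\|\cdot\|$ denote the operator norm, and let $\mathcal C$ be the infimum of $\int\|\sigma\|$ over balancing stresses. We will see that $W/3\le\mathcal C\le W$, with $\mathcal C=W$ for collinear points.

**Main result.** *Fix $0<\beta\le1$ and $\eta>0$. For every sufficiently large $L$ there is a smooth stationary space-time with the following properties.*

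*(a) It contains $n$ black holes, placed at $Lx_i$ in coordinates in which the metric between them is nearly Minkowskian. A neighbourhood of the $i$-th horizon is exactly Kerr, with mass $m_i$ and spin $J_i$. Outside the horizons there is no singularity, strut or closed causal curve. At large radii the metric is exactly Schwarzschild. If all $J_i=0$, it is static.*

*(b) The matter lies where the stationary Killing field is timelike. In the orthonormal frame of the Killing observers,*

$$\|T_{ab}\|+2\,|T_{0a}|\le\beta\,T_{00}.\tag{2}$$

*(c) The proper mass of the matter, $M_{\rm s}=\int T_{00}\,\mathrm dV$, is at most $(\mathcal C/\beta+\eta)/L$.*

*The constant $\mathcal C/\beta$ is optimal among the weak-field supports defined in section V.*

Inequality (2) gives $T(u,u')\ge0$ for all future causal $u,u'$, which is the dominant energy condition. It also gives $R_{\mu\nu}u^\mu u^\nu\ge4\pi(1-3\beta)T_{00}(u^0)^2$, so the strong energy condition holds too if $\beta\le1/3$.

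We write down a metric and read off its source, as in Synge's "g-method" [12]. The work lies in making that source satisfy (2) everywhere, including at its edges, with the least mass. Regarding holes as distorted by surrounding matter goes back to Geroch and Hartle [13]. Exact Kerr regions are familiar from the gluing of initial data [14], which does not yield equilibria. The problem defining $\mathcal C$ is a variant of Michell's least-weight truss problem [15].

Section II shows how far the Appell ring itself can be taken. Section III gives the new metric, section IV proves (a)–(c), and section V proves optimality. We set $G=c=1$.

Where its Killing field is timelike, a stationary metric can be written as

$$\mathrm ds^2=-e^{2\nu}(\mathrm dt+A)^2+e^{-2\nu}\gamma ,\tag{3}$$

where the function $\nu$, the one-form $A$ and the three-metric $\gamma$ are independent of $t$. Let $B=\operatorname{curl}A$ and $\tau(X,X')=X\otimes X'+X'\otimes X-(X\cdot X')\gamma$. With all operations taken in $\gamma$, and with $G(\gamma)$ its Einstein tensor, define

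$$\begin{aligned}P&=\Delta_\gamma\nu+\tfrac12e^{4\nu}|B|^2,\\ Y&=\tfrac12e^{2\nu}(\operatorname{curl}B+4\nabla\nu\times B),\\ S&=G(\gamma)-\tau(\nabla\nu,\nabla\nu)-\tfrac14e^{4\nu}\tau(B,B).\end{aligned}\tag{4}$$

The standard reduction of the field equations [16] then reads

$$8\pi T_{00}=e^{2\nu}(2P-\operatorname{tr}S),\qquad 8\pi T_{0a}=\pm e^{2\nu}Y_a,\qquad 8\pi T_{ab}=e^{2\nu}S_{ab}.\tag{5}$$

Components on the right refer to a $\gamma$-orthonormal frame, and the sign will not matter. Notice that second derivatives of $\nu$ enter only the density.

## II. Many Schwarzschild holes and one Appell ring

In Weyl coordinates, a Schwarzschild hole is a rod of line density $1/2$ on the axis. Take $p$ disjoint rods $I_i=[z_i-m_i,z_i+m_i]$ in $z>0$, ordered upwards, together with their mirror images. Add an Appell ring of mass $\mathcal M$ and radius $a$, whose axis potential is $-\mathcal M|z|/(z^2+a^2)$. We use the single-sheet interpretation. Reflection symmetry makes the metric continuous across the central disc.

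There is no strut precisely if, for each rod, the potential of all the other sources takes the same value at its two ends [3, 13].

### A. Equilibrium configurations

Define

$$E=V+\frac{\mathcal M}2\sum_i\int_{I_i}\frac{z\,\mathrm dz}{z^2+a^2},\qquad V=\frac18\sum_{\{I,I'\}}\int_I\int_{I'}\frac{\mathrm dz\,\mathrm dz'}{|z-z'|},$$

where the last sum runs over unordered pairs of the $2p$ rods. Then $-2\,\partial E/\partial z_i$ is the potential difference just mentioned, so the equilibria are the critical points of $E$. We find one by a convexity argument of the kind used for Moulton's collinear configurations [17].

Put $\mathcal M=ga^2$ with $g>0$ fixed. At $a^{-2}=0$, the function $E$ becomes $E_0=V+g\sum m_iz_i$. Each term of $V$ has a positive second derivative with respect to the distance of its two rods. The terms pairing a rod with its own image therefore make the Hessian of $E_0$ positive definite.

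The function $E_0$ grows at infinity and remains continuous when rods touch. At such a boundary point, its derivative in the direction which opens all gaps is $-\infty$. Hence $E_0$ has a unique minimum, which is interior and non-degenerate. By the implicit function theorem, this minimum persists for small $a^{-2}$.

Thus *one Appell ring supports any number of mirror pairs with arbitrary masses*. Since $V$ is bounded, the coordinate gaps can be made arbitrarily small by taking $g$ large.

### B. A light ring?

Consider the top rod of any such equilibrium. Write $z=z_p$, $m=m_p$, $s=\sqrt{1-m^2/z^2}$ and $X=a^2-z^2+m^2$. Its balance condition is

$$\frac{2\mathcal MmX}{X^2+4a^2z^2}=-\ln s+\sum_{j<p}\Pi_j ,\tag{6}$$

where $\Pi_j$ is the potential difference produced by the $j$-th pair.

By convexity, the field of that pair at height $\zeta\in I_p$ is at least $2m_j/\zeta^2$. Hence $\Pi_j\ge4m_jm/(z^2-m^2)\ge8m_j(1-s)/m$. Also $-\ln s>1-s$.

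For $\mathcal M>0$, equation (6) requires $X>0$, and then

$$\frac{X^2+4a^2z^2}{X}=X+4z^2+\frac{4z^4s^2}{X}\ge4z^2(1+s).$$

The left side of (6) is therefore at most $\mathcal M(1-s)/2m$, which gives

$$\mathcal M>2m_p+16\sum_{j<p}m_j .$$

The ring is always heavier than all the holes together, however far apart they are. The support constructed next has a mass which tends to zero with growing separation.

## III. Metric functions for Kerr and for the support

Put $\epsilon=1/L$ and multiply the metric by $\epsilon^2$. The holes then sit at the fixed points $x_i$ and should have masses $\epsilon m_i$ and spins $\epsilon^2J_i$. Write

$$r=|x|,\qquad r_i=|x-x_i|,\qquad U_i=m_i/r_i,\qquad U=\sum_i U_i .$$

Let $\Omega$ be $\mathbb R^3$ without the points $x_i$, let $\delta$ and $\Delta$ be the flat metric and Laplacian, and let $\mathcal G$ be the linearization of $G$ at $\delta$.

An $O(\cdot)$ estimate for a metric function is understood to hold with two derivatives, each costing one power of the relevant radius. Constants never depend on $\epsilon$.

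### A. Kerr

Consider the Kerr metric with mass $m$ and specific angular momentum $a$. Let $r+m$ be the Boyer–Lindquist radius and $Q=r^2-m^2+a^2\cos^2\theta$. The metric has the form (3) with

$$e^{2\nu}=\frac{Q}{(r+m)^2+a^2\cos^2\theta},\qquad A=\frac{2ma(r+m)\sin^2\theta}{Q}\,\mathrm d\phi,$$

$$\gamma=Q\left(\frac{\mathrm dr^2}{r^2-m^2+a^2}+\mathrm d\theta^2\right)+(r^2-m^2+a^2)\sin^2\theta\,\mathrm d\phi^2 .$$

For $r>m$ these fields are smooth in the associated Cartesian coordinates.

Centre them at $x_i$, point the axis along $J_i$, and take $m=\epsilon_im_i$, $a=\epsilon_i|J_i|/m_i$. The number $\epsilon_i=\epsilon+O(\epsilon^2)$ will be fixed below. For $r_i\gg\epsilon$,

$$\nu_i=-\epsilon_iU_i+O\!\left(\frac{\epsilon^3}{r_i^3}\right),\quad A_i=\epsilon_i^2\alpha_i+O\!\left(\frac{\epsilon^3}{r_i^3}\right),\quad \gamma_i=\delta+\epsilon_i^2k_i+O\!\left(\frac{\epsilon^4}{r_i^4}\right).\tag{7}$$

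Here $\alpha_i$ and $k_i$ are homogeneous of degree $-2$ about $x_i$. At second order, the vacuum equations give the flat-space identities

$$\operatorname{curl}\operatorname{curl}\alpha_i=0,\qquad\mathcal G(k_i)=\tau(\nabla U_i,\nabla U_i).\tag{8}$$

### B. The stress

Consider

$$\sigma_0=-\frac1{8\pi}\sum_{i\ne j}\tau(\nabla U_i,\nabla U_j).$$

This tensor is $O(r_i^{-2})$ near $x_i$ and $O(r^{-4})$ at infinity, so it is integrable. It is a balancing stress because $\operatorname{div}\tau(\nabla U_i,\nabla U_j)=\Delta U_i\,\nabla U_j+\Delta U_j\,\nabla U_i$.

Another balancing stress consists of straight bars joining each pair of points and carrying the compression $m_im_j/x_{ij}^2$. It shows that $\mathcal C\le W$.

Conversely, inserting $\xi=x$ in (1), cut off at large radius, gives $\int\operatorname{tr}\sigma=W$. Hence $\mathcal C\ge W/3$. If the points lie on the $z$-axis, $\xi=z\,e_z$ gives $\int\sigma_{zz}=W$, so $\mathcal C=W$.

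We next show that *there is a smooth, compactly supported symmetric tensor $k$ for which*

$$\sigma:=\sigma_0+\frac{\mathcal G(k)}{8\pi}\quad\text{satisfies}\quad\int\|\sigma\|\le\mathcal C+\eta .\tag{9}$$

Take a balancing stress $\sigma_*$ with $\int\|\sigma_*\|\le\mathcal C+\eta/3$. Take a mollifier $\varphi\ge0$ so narrow that $\int\|\sigma_0-\varphi*\sigma_0\|\le\eta/3$, and put $D=\varphi*(\sigma_*-\sigma_0)$. Then

$$\int\|\sigma_0+D\|\le\mathcal C+2\eta/3 .$$

The tensor $D$ is divergence-free, and it is bounded and integrable together with all its derivatives. Testing against cut-off linear vector fields shows that $\int D=0$. Therefore

$$\bar k(x)=4\int\Gamma(x,y)D(y)\,\mathrm d^3y,\qquad\Gamma=\frac1{|x-y|}-\frac1{|x|},$$

is smooth and divergence-free, with $\Delta\bar k=-16\pi D$. For $k'=\bar k-\delta\operatorname{tr}\bar k$, the harmonic-gauge formula gives $\mathcal G(k')=-\frac12\Delta\bar k=8\pi D$.

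From now on, fix a smooth non-decreasing function $\chi$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Set $k=[1-\chi(r/\ell)]k'$. The $L^1$ distance between $\mathcal G(k)$ and $8\pi D$ is at most a constant times

$$\int_{r>\ell}\|D\|+\int\|D(y)\|\,\mathcal I(y/\ell)\,\mathrm d^3y,\qquad \mathcal I(y)=\int_{1<|x|<2}\big(|\Gamma|+|\nabla_x\Gamma|\big)\,\mathrm d^3x .$$

The function $\mathcal I$ is bounded and tends to zero as $y\to0$. By dominated convergence, both terms vanish as $\ell\to\infty$. This proves (9).

### C. The density

Fix a smooth weight $\omega>0$ on $\Omega$ which equals $r_i^{-5/2}$ near each $x_i$ and $r^{-7/2}$ at large $r$. It is integrable, and $\|\sigma\|/\omega\to0$ at the points and at infinity. We can therefore choose $f\in C_c^\infty(\Omega)$ with

$$\big|f-\operatorname{tr}\sigma-\|\sigma\|/\beta\big|\le\eta\omega/2\quad\text{on }\Omega .$$

The function $q=4\pi(f+\eta\omega)$ then obeys

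$$\frac{\|\sigma\|}\beta+\frac{\eta\omega}2\le\frac q{4\pi}-\operatorname{tr}\sigma\le\frac{\|\sigma\|}\beta+\frac{3\eta\omega}2 .\tag{10}$$

It is a positive multiple of $r_i^{-5/2}$ on a fixed ball about each $x_i$, and of $r^{-7/2}$ outside a fixed large ball.

So far, $k$ and $q$ are independent of $\epsilon$. Now introduce a cavity radius, an outer radius and a truncated source,

$$d=\epsilon^{4/5},\qquad R=\epsilon^{-3},\qquad q_\epsilon=q\,[1-\chi(r/2R)]\prod_i\chi(r_i/d).$$

Let $w$ be the decaying solution of $\Delta w=q_\epsilon$. The $L^1$ norm of $q_\epsilon$ is bounded, so $w$ is bounded in $C^2$ on compact subsets of $\Omega$. Newton's shell theorem describes $w$ near the points and near infinity.

On a fixed small ball about $x_i$,

$$w=w(x_i)+v_i(r_i)+H_i .\tag{11}$$

Here $v_i$ is the radial solution of $\Delta v_i=q_\epsilon$ which vanishes for $r_i\le d$. The function $H_i$ is harmonic, vanishes at $x_i$ and has bounded derivatives. Integration gives

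$$|w(x_i)|+|v_i|\le Cd^{-1/2},\qquad|v_i'|+r_i|v_i''|\le Cr_i^{-3/2}.$$

Outside a fixed large ball,

$$w=-\frac\mu r+v_\infty(r)+O(r^{-2}),\qquad\mu=\frac1{4\pi}\int q_\epsilon .\tag{12}$$

Here $v_\infty=O(r^{-3/2})$ is the radial solution of $\Delta v_\infty=q_\epsilon$ which vanishes for $r\ge4R$.

### D. Superposition

Define

$$c_i=-\epsilon\sum_{j\ne i}\frac{m_j}{x_{ij}}+\epsilon^2w(x_i),\qquad\epsilon_i=\epsilon\,e^{c_i},\qquad M=\sum_i\epsilon_im_i+\epsilon^2\mu .$$

These definitions are explicit, since $w$ does not involve the $\epsilon_i$. We have $c_i=O(\epsilon)$, as required in (7), and $M>0$ for small $\epsilon$.

Writing $\Phi=(\nu,A,\gamma)$, consider

$$K_i=(\nu_i+c_i,\;e^{-2c_i}A_i,\;\gamma_i).$$

Its metric (3) is $e^{-2c_i}$ times the Kerr metric of section III A, written in the time $e^{2c_i}t$. It is therefore Kerr with mass exactly $\epsilon m_i$ and spin exactly $\epsilon^2J_i$.

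Let $K_\infty$ be the Schwarzschild triple of mass $M$ centred at the origin, and put

$$\Phi_i=K_i+(\epsilon^2v_i,0,0),\qquad\Phi_\infty=K_\infty+(\epsilon^2v_\infty,0,0),$$

$$\Phi_{\rm b}=\Big(\sum_i\nu_i+\epsilon^2w,\ \ \sum_ie^{-2c_i}A_i,\ \ \delta+\sum_i(\gamma_i-\delta)+\epsilon^2k\Big).$$

Our metric is (3) with

$$\Phi=\begin{cases}\Phi_i+\chi(r_i/2d)\,(\Phi_{\rm b}-\Phi_i),&r_i\le4d,\\ \Phi_{\rm b}+\chi(r/R)\,(\Phi_\infty-\Phi_{\rm b}),&r\ge R,\\ \Phi_{\rm b}&\text{elsewhere.}\end{cases}\tag{13}$$

It is smooth, and it equals $K_i$ for $r_i\le d$ and $K_\infty$ for $r\ge4R$. Inside each cavity we continue it as the Kerr space-time, through the ergoregion and the horizon.

## IV. Equilibrium configurations

We define $T$ by (5). The Einstein equations then hold exactly, and the Bianchi identity gives $\nabla^\mu T_{\mu\nu}=0$. Condition (2) becomes

$$\beta\,(2P-\operatorname{tr}S)-\|S\|-2|Y|\ge0 .\tag{14}$$

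Outside the cavities, $\nu$, $A$ and $\gamma-\delta$ tend to zero uniformly as $\epsilon\to0$.

### A. The bulk of the support

The bulk is the region where all $r_i\ge2d$ and $r\le2R$. There $q_\epsilon=q$. We claim that, uniformly in the bulk,

$$P=\epsilon^2[q+o(\omega)],\qquad Y=\epsilon^2o(\omega),\qquad S=\epsilon^2[8\pi\sigma+o(\omega)].\tag{15}$$

Fix a small radius $s$, independent of $\epsilon$, and divide the bulk into three parts.

*Away from the holes: all $r_i\ge s$ and $r\le R$.* Put $\varrho=1+r$. By (7) and (12),

$$\nu=-\epsilon U+O(\epsilon^2/\varrho),\qquad\Delta\nu=\epsilon^2q+O(\epsilon^3/\varrho^5),$$

$$A=\epsilon^2\sum_i\alpha_i+O(\epsilon^3/\varrho^2),\qquad\gamma=\delta+\epsilon^2\Big(k+\sum_ik_i\Big)+O(\epsilon^3/\varrho^2).$$

Substituting in (4) and using (8), we find

$$P=\epsilon^2q+O(\epsilon^3/\varrho^5),\qquad Y=O(\epsilon^3/\varrho^4),$$

$$S=\epsilon^2\Big[\mathcal G(k)+\sum_i\tau(\nabla U_i,\nabla U_i)-\tau(\nabla U,\nabla U)\Big]+O(\epsilon^3/\varrho^4).$$

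The bracket equals $8\pi\sigma$. All the errors are at most $C_s\epsilon^3\omega$, where $C_s$ may depend on $s$.

*Near a hole: $2d\le r_i\le s$.* Write

$$\Phi=K_i+(\hat\nu,\hat A,\hat\gamma),\qquad\hat\nu=\epsilon^2v_i+u .$$

By (11) and the choice of $c_i$,

$$u=\chi(r_i/2d)\Big[\sum_{j\ne i}\Big(\nu_j+\frac{\epsilon m_j}{x_{ij}}\Big)+\epsilon^2H_i\Big].$$

The bracket is $O(\epsilon^2)$ at $x_i$. Its derivatives are $O(\epsilon)$ and its Laplacian is $O(\epsilon^3)$. Since $r_i\gg\epsilon$, it follows that $u=O(\epsilon r_i)$. Moreover, $|\Delta u|\le C\epsilon/d$ for $r_i\le4d$, and $|\Delta u|\le C\epsilon^3$ beyond that radius. Altogether,

$$|\hat\nu|\le C\epsilon,\qquad|\nabla\hat\nu|+r_i|\nabla^2\hat\nu|\le C(\epsilon+\epsilon^2r_i^{-3/2}),\qquad\hat A,\ \hat\gamma=O(\epsilon^2).$$

The background obeys $\nu_i=O(\epsilon/r_i)$ and $A_i,\ \gamma_i-\delta=O(\epsilon^2/r_i^2)$. Its $P$ and $S$ vanish, and so does the bracket in its $Y$.

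Subtract these vacuum identities from (4). The leading term is $\Delta(\epsilon^2v_i)=\epsilon^2q$ in $P$. The remaining terms are bounded as follows, up to constants.

| Term | Size | Size divided by $\epsilon^2\omega$ |
|---|---|---|
| any term containing $\hat A$ or $\hat\gamma$ | $\epsilon^2r_i^{-2}$ | $r_i^{1/2}$ |
| $\nabla\hat\nu$ times $\nabla\nu_i$, $\nabla\hat\nu$ or $B$ | $\epsilon r_i^{-2}(\epsilon+\epsilon^2r_i^{-3/2})$ | $r_i^{1/2}+\epsilon/d$ |
| $(\Delta_{\gamma_i}-\Delta)\hat\nu$ | $\epsilon^2r_i^{-3}(\epsilon+\epsilon^2r_i^{-3/2})$ | $r_i^{1/2}+\epsilon^2/d^2$ |
| $\hat\nu$ times the square of the Kerr $B$ | $\epsilon^5r_i^{-6}$ | $\epsilon^3d^{-7/2}$ |
| $\Delta u$ for $r_i\le4d$ | $\epsilon/d$ | $d^{3/2}/\epsilon$ |
| $\Delta u$ for $r_i\ge4d$ | $\epsilon^3$ | $\epsilon$ |

With $d=\epsilon^{4/5}$, the ratios $\epsilon/d$, $\epsilon^3d^{-7/2}$ and $d^{3/2}/\epsilon$ all equal $\epsilon^{1/5}$. In addition, $\|\sigma\|\le Cr_i^{1/2}\omega$. The errors in (15) are thus at most $C(s^{1/2}+\epsilon^{1/5})\epsilon^2\omega$, with $C$ independent of $s$.

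*The outer transition: $R\le r\le2R$.* By (7), (12) and the choice of $M$, the monopole terms of $\Phi_{\rm b}$ and $\Phi_\infty$ agree. Hence

$$\nu=-M/r+\epsilon^2v_\infty+O(\epsilon/r^2),\qquad A,\ \gamma-\delta=O(\epsilon^2/r^2).$$

This gives $P=\epsilon^2q+O(\epsilon/r^4)$, while $Y$, $S$ and $\epsilon^2\sigma$ are $O(\epsilon^2/r^4)$. Divided by $\epsilon^2\omega$, the errors are at most $C\epsilon^{-1}R^{-1/2}=C\epsilon^{1/2}$.

Letting first $\epsilon\to0$ and then $s\to0$ proves (15). Since $\|\sigma\|\le C\omega$, replacing flat norms and traces by those of $\gamma$ changes only the $o(\omega)$ terms. By (10), the left side of (14) is then

$$8\pi\epsilon^2\Big[\beta\Big(\frac q{4\pi}-\operatorname{tr}\sigma\Big)-\|\sigma\|+o(\omega)\Big]\ge8\pi\epsilon^2\Big[\frac{\beta\eta}2\,\omega+o(\omega)\Big].$$

This is positive for small $\epsilon$.

### B. The edges

In the shells $d\le r_i\le2d$ and $2R\le r\le4R$ the density falls to zero, so the errors must be bounded by the density itself. Let $\ell=d$ or $\ell=R$, respectively. In either shell, $\Phi$ is an exact vacuum triple plus $(\epsilon^2v,0,0)$, with $v$ radial.

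For an inner shell,

$$v'(r_i)=r_i^{-2}\int_d^{r_i}y^2q_\epsilon(y)\,\mathrm dy .$$

Monotonicity of $\chi$ gives $0\le q_\epsilon(y)\le Cq_\epsilon(r_i)$ in the integrand. The same argument applies to the outer shell, integrating inwards from $4R$. Integrating once more and using $\Delta v=q_\epsilon$, we obtain the pointwise bound

$$|v|/\ell^2+|v'|/\ell+|v''|\le Cq_\epsilon .$$

The vacuum triple has $|\nabla\nu|\le C\epsilon/\ell^2$, $|B|\le C\epsilon^2/\ell^3$ and $\gamma-\delta=O(\epsilon^2/\ell^2)$. Also $\epsilon^2|v'|\le C\epsilon/\ell^2$. Equations (4) now give

$$|P-\epsilon^2q_\epsilon|+\|S\|+|Y|\le C\,\frac\epsilon\ell\,\epsilon^2q_\epsilon .\tag{16}$$

Since $\epsilon/\ell\to0$, inequality (14) holds here as well. The rest of the space-time is vacuum, so (b) is proved.

### C. Horizons and mass

Outside the cavities the metric is smooth and uniformly close to Minkowski space. Thus $t$ is a time function there, and every point can signal to infinity. Within a cavity and above its horizon, $t$ is a multiple of Boyer–Lindquist time and is again a time function. There are therefore no closed causal curves outside the horizons.

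Every point above a Kerr horizon can signal to the wall of its cavity, and no point of the Kerr black-hole region can. The $n$ Kerr horizons are thus the event horizon of the whole space-time. If all $J_i=0$, then $A=0$ and the metric is static. This proves (a).

The volume element is $\mathrm dV=e^{-3\nu}\sqrt{\det\gamma}\,\mathrm d^3x=[1+o(1)]\,\mathrm d^3x$. By (16) and the integrability of $\omega$, the edges contribute $o(\epsilon^2)$ to the mass. Equations (5), (9), (10) and (15) then give

$$\int T_{00}\,\mathrm dV\le\epsilon^2\Big[\frac{\mathcal C+\eta}\beta+\frac{3\eta}2\int\omega+o(1)\Big].$$

Undoing the rescaling multiplies this mass by $L$. Since $\omega$ is independent of $\eta$, renaming $\eta$ proves (c).

## V. A lighter support?

By a *weak-field support* we mean any family of stationary space-times whose first-order field between the holes is that of the holes alone. Precisely, after rescaling by $\epsilon=1/L$, the metrics are to have the form (3) on domains exhausting $\Omega$, with

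$$\nu/\epsilon\to-U,\qquad A/\epsilon\to0,\qquad(\gamma-\delta)/\epsilon\to0\tag{17}$$

in $C^2$ on compact subsets of $\Omega$. The metrics (13) have this property. Nothing is assumed about the distortion of the horizons.

We show that *every weak-field support with $T_{00}\geq0$ and $\|T_{ab}\|\le\beta T_{00}$ satisfies*

$$\liminf_{L\to\infty}L\,M_{\rm s}\ge\mathcal C/\beta .\tag{18}$$

The tool is the familiar flux identity for the linearized Einstein tensor, which also underlies the balance conditions of [8]. Let $\xi\in C_c^\infty$ be constant near each $x_i$. For any symmetric tensor $k$ defined near the support of $\nabla\xi$,

$$\int\mathcal G(k)_{ab}\,\partial_a\xi_b=0 .\tag{19}$$

To see this, cut $k$ off outside a neighbourhood of that support, integrate by parts and use the linearized Bianchi identity.

By (4) and (17), locally uniformly in $\Omega$,

$$S=\mathcal G(\gamma-\delta)-\epsilon^2\tau(\nabla U,\nabla U)+o(\epsilon^2).$$

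Using (8), this becomes

$$S=\mathcal G\Big(\gamma-\delta-\epsilon^2\sum_ik_i\Big)+8\pi\epsilon^2\sigma_0+o(\epsilon^2).$$

Hence (19) and (1) imply

$$\frac1{8\pi\epsilon^2}\int S_{ab}\,\partial_a\xi_b\;\longrightarrow\;-\sum_iF_i\cdot\xi(x_i).\tag{20}$$

Suppose that $LM_{\rm s}\to\Lambda<\infty$ along a sequence. By (5), the $L^1$ norm of $S/8\pi\epsilon^2$ on any compact subset of $\Omega$ is at most $\beta\Lambda+o(1)$. A subsequence therefore converges weakly on $\Omega$ to a measure $\sigma_*$ with $\int\|\sigma_*\|\le\beta\Lambda$. By (20), this measure satisfies (1) for test fields which are constant near the points.

For a general test field, replace $\xi$ near $x_i$ by

$$\xi(x_i)+\chi(r_i/s)\,[\xi-\xi(x_i)].$$

The gradients stay bounded as $s\to0$ and converge pointwise on $\Omega$. By dominated convergence, (1) holds for $\xi$. Thus $\sigma_*$ is a balancing stress and $\beta\Lambda\ge\mathcal C$, which proves (18).

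In particular, consider two holes at a large distance $\mathcal D$, and impose only the dominant energy condition, which implies $\|T_{ab}\|\le T_{00}$. To leading order, the least mass of a weak-field support is

$$M_{\rm s}=\frac{m_1m_2}{\mathcal D},$$

whatever the spins. The conical strut of the double-Schwarzschild solution has the same leading energy with a negative sign [18].

## VI. Concluding remarks

The singularity, negative mass and reflection symmetry of the Appell-ring binary are all dispensable. Any finite pattern of Kerr holes, once sufficiently enlarged, can be held by smooth matter of positive energy. The matter can also screen each hole completely, so that its horizon suffers no deformation.

In the static case the source can be realized as an inhomogeneous, pre-stressed elastic solid in the sense of [11]. Use material labels $X^a=x^a$, and let $H^{ab}=g^{\mu\nu}\partial_\mu X^a\partial_\nu X^b$. With $\bar g=e^{-2\nu}\gamma$, and with $T_{ab}$ now in coordinate components, choose the stored energy

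$$\mathcal E(X,H)=T_{00}+\tfrac12\big(T_{ab}+T_{00}\,\bar g_{ab}\big)\big(H^{ab}-\bar g^{ab}\big).$$

The coefficients are regarded as fixed functions of $X$, and any terms of higher order in $H^{ab}-\bar g^{ab}$ may be added. The elastic energy-momentum tensor $2(\partial\mathcal E/\partial H^{ab})\,\partial_\mu X^a\partial_\nu X^b-\mathcal E g_{\mu\nu}$ then equals ours. The elastic field equations follow from its conservation.

The result has three limitations. First, the regular support requires large separations, for which we give no numerical threshold. Closely packed holes are covered only by the singular solutions of section II. Second, the matter is tailored to the configuration, and for spinning holes we have not supplied a constitutive law. Third, we make no claim about dynamical stability. It would be interesting to know how close two holes can be held under the dominant energy condition, and whether a homogeneous material can hold them.

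## References

[1] G. L. Bunting and A. K. M. Masood-ul-Alam, Gen. Relativ. Gravit. **19**, 147 (1987).

[2] Q. Han, M. Khuri, G. Weinstein and J. Xiong, *Kerr black hole uniqueness*, arXiv:2608.23325.

[3] O. Semerák, M. Basovník and P. Kotlařík, *Schwarzschild binary supported by an Appell ring*, arXiv:1905.07638.

[4] M. Khuri, G. Weinstein and S. Yamada, *Balancing static vacuum black holes with signed masses in 4 and 5 dimensions*, arXiv:2105.13260.

[5] G. Clément, *A wormhole with two black holes*, arXiv:2607.19145.

[6] M. Astorino and A. Viganò, *Binary black hole system at equilibrium*, arXiv:2104.07686; *Charged and rotating multi-black holes in an external gravitational field*, arXiv:2105.02894.

[7] Ó. J. C. Dias, G. W. Gibbons, J. E. Santos and B. Way, Phys. Rev. Lett. **131**, 131401 (2023).

[8] P. G. LeFloch and L. Rozoy, *Existence of static axisymmetric solutions to the Einstein equations*, arXiv:2610.34555.

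[9] S. McCormick, *Static systems with many black holes and positive cosmological constant*, arXiv:2612.13691.

[10] C. A. R. Herdeiro and E. Radu, *Two Schwarzschild-like black holes balanced by their scalar hair*, arXiv:2302.00016; Phys. Rev. Lett. **131**, 121401 (2023).

[11] L. Andersson, R. Beig and B. G. Schmidt, Commun. Pure Appl. Math. **61**, 988 (2008); L. Andersson and B. G. Schmidt, *Static self-gravitating many-body systems in Einstein gravity*, arXiv:0905.1243.

[12] J. L. Synge, *Relativity: The General Theory* (North-Holland, Amsterdam, 1960).

[13] R. Geroch and J. B. Hartle, J. Math. Phys. **23**, 680 (1982).

[14] P. T. Chruściel, J. Corvino and J. Isenberg, Commun. Math. Phys. **304**, 637 (2011).

[15] A. G. M. Michell, Philos. Mag. **8**, 589 (1904).

[16] H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge University Press, 2003), chapter 18.

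[17] F. R. Moulton, Ann. Math. **12**, 1 (1910).

[18] M. S. Costa and M. J. Perry, Nucl. Phys. B **591**, 469 (2000).
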